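\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Ss}{{\mathcal S}}

\begin{document}

\title{Circular $2.9$-coloring subcubic graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree at most three and of sufficiently large girth.
We prove that the circular chromatic number of $G$ is at most $29/10$.
This is the first upper bound for Ne\v{s}et\v{r}il's pentagon problem that improves on
the value $3$ given by Brooks' theorem.
\end{abstract}

All graphs considered here are finite and simple, and a graph is \emph{subcubic} if its maximum degree is at most three.
Let $\TT={\mathbb R}/{\mathbb Z}$ be the circle of circumference $1$.
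For a real number $r\ge 2$, a \emph{circular $r$-coloring} of a graph $G$ is a mapping $\varphi:V(G)\to\TT$ that
sends adjacent vertices to points at distance at least $1/r$.
The \emph{circular chromatic number} $\chi_c(G)$ is the least $r$ for which such a mapping exists.
It satisfies $\lceil\chi_c(G)\rceil=\chi(G)$ whenever $G$ has an edge, and $\chi_c(G)\le 2+1/k$ holds
exactly when $G$ has a homomorphism to the cycle $C_{2k+1}$; see the survey of Zhu~\cite{zhu}.

In many graph classes, large girth forces the circular chromatic number to be close to $2$.
Galluccio, Goddyn and Hell~\cite{ggh} proved this for all proper minor-closed classes.
For planar graphs, the question is dual to a question about flows, where there has been much recent progress.
Jafari~\cite{jafari} and Naserasr~\cite{naserasr} showed that $(4k+2)$-edge-connected graphs have circular $(2+1/k)$-flows,
and hence planar graphs of girth at least $4k+2$ map to $C_{2k+1}$.

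Graphs of bounded degree are much less understood, even when the degree is three.
By Brooks' theorem, every triangle-free subcubic graph satisfies $\chi_c(G)\le 3$.
The \emph{pentagon problem} of Ne\v{s}et\v{r}il~\cite{nesetril} asks whether every cubic graph of sufficiently large girth
maps to $C_5$, that is, satisfies $\chi_c(G)\le 5/2$.
The answer is negative if $C_5$ is replaced by a longer odd cycle.
This was shown for $C_{11}$ by Kostochka, Ne\v{s}et\v{r}il and Smol\'{\i}kov\'a~\cite{kns},
for $C_9$ by Wanless and Wormald~\cite{ww}, and finally for $C_7$ by Hatami.

\begin{theorem}[Hatami~\cite{hatami}]\label{thm-hatami}
There exist cubic graphs of arbitrarily large girth with circular chromatic number greater than $7/3$.
\end{theorem}

The known positive results concern relaxations of the problem.
Hatami and Zhu~\cite{hz} bounded the fractional chromatic number of subcubic graphs of large girth away from $3$,
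and Kardo\v{s}, Kr\'al' and Volec~\cite{kkv} improved the bound to $2.2978$.
DeVos and \v{S}\'amal~\cite{ds} proved that subcubic graphs of girth at least $17$ map to the Clebsch graph.
Neither relaxation helps with circular colorings: the fractional chromatic number is only a lower bound on $\chi_c$,
and the Clebsch graph is not $3$-colorable.
To the best of our knowledge, it has remained open whether there is any constant $r<3$ such that
all cubic graphs of sufficiently large girth are circularly $r$-colorable.

In this paper, we show that there is.

\begin{theorem}\label{thm-main}
There exists an integer $g$ such that every subcubic graph $G$ of girth at least $g$ satisfies $\chi_c(G)\le 29/10$.
\end{theorem}

Thus, as the girth tends to infinity, the supremum of the circular chromatic numbers of subcubic graphs
tends to a limit between $7/3$ and $2.9$.
We do not solve the pentagon problem itself, and the value of $g$ that we obtain is very large.

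Our argument gives a more general statement.
A \emph{shift} on $G$ is a function $\gamma$ assigning an element of $\TT$ to each ordered pair of adjacent vertices
so that $\gamma(v,u)=-\gamma(u,v)$.
For $0\le\nu<1/2$, a \emph{$(\gamma,\nu)$-coloring} is a mapping $\varphi:V(G)\to\TT$ such that
$\varphi(v)-\varphi(u)-\gamma(u,v)$ has a representative in $[-\nu,\nu]$ for every edge $uv$.

\begin{theorem}\label{thm-shift}
There exists an integer $g$ such that every subcubic graph of girth at least $g$ has a $(\gamma,9/58)$-coloring
for every shift $\gamma$.
\end{theorem}

If $\gamma$ is identically $1/2$, then $(\gamma,1/2-1/r)$-colorings are exactly circular $r$-colorings.
As $1/2-10/29=9/58$, Theorem~\ref{thm-shift} implies Theorem~\ref{thm-main}.
Shifts with values in $\{0,1/2\}$ give the same bound for the circular colorings of signed graphs
defined by Naserasr, Wang and Zhu~\cite{nwz}.

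The first step of the proof parallels an idea that Dvo\v{r}\'ak and Lidick\'y~\cite{dl} used for $3$-coloring
triangle-free plane graphs.
They first choose a \emph{layout}, which records how many times the coloring winds around each face.
For a fixed layout, the existence of a coloring is a flow problem in the dual,
and it can only fail because some cycle or path is too short for the winding assigned to it.
In their setting there are few layouts, and each can be examined.
We borrow their term and make a similar separation for graphs that are not planar and have exponentially many layouts.
We produce one layout by a random greedy procedure, and show that all cycles are long enough for it.
Randomized local procedures are a standard tool for graphs of large girth, see e.g.~\cite{kkv,lw}.
The difference here is that the procedure does not have to output a valid coloring;
it only has to behave well on average along every long path.

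Layouts are introduced in Section~\ref{sec-layouts}.
In Section~\ref{sec-segments} we split a subcubic graph into paths of bounded length,
and in Section~\ref{sec-random} we use these paths to define a random layout.
Section~\ref{sec-weights} contains the main estimate.
The proof of Theorem~\ref{thm-shift} is completed in Section~\ref{sec-girth}.

\section{Circular colorings and layouts}\label{sec-layouts}

Let $G$ be a graph with a shift $\gamma$.
A \emph{layout} is a real-valued function $d$ on the ordered pairs of adjacent vertices such that $d(v,u)=-d(u,v)$ and,
for some mapping $\psi:V(G)\to\TT$,
$$d(u,v)\equiv\psi(v)-\psi(u)-\gamma(u,v)\pmod 1$$
for every edge $uv$.
Paths and cycles are always taken with a direction of traversal.
For a path or a cycle $W$, let $|W|$ be its number of edges and let $d(W)$ be the sum of $d$ along $W$.

For a cycle $C$, the shift determines $d(C)$ modulo $1$, and the layout selects the integer part.
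When $G$ is a plane graph and $\gamma=1/2$, the number $6d(C)$ for a facial cycle $C$ is a multiple of $3$
with the same parity as $|C|$, as in the layouts of~\cite{dl}.
The following lemma takes the place of the edge-cut criterion used there.
It is a form of a classical result of Minty~\cite{minty}, extended to circular colorings by Goddyn, Tarsi and Zhang~\cite{gtz}.

\begin{lemma}\label{lemma-layout}
A graph $G$ with a shift $\gamma$ has a $(\gamma,\nu)$-coloring if and only if there exists a layout $d$
such that $d(C)\le\nu|C|$ for every cycle $C$ of $G$.
\end{lemma}
\begin{proof}
Given a $(\gamma,\nu)$-coloring $\varphi$, let $d(u,v)$ be the representative of $\varphi(v)-\varphi(u)-\gamma(u,v)$ in $[-\nu,\nu]$.
This layout has the required property.

Conversely, let $d$ be such a layout and let $\psi$ be the corresponding mapping.
Replace each edge by two opposite arcs, and give the arc $(u,v)$ length $\nu-d(u,v)$.
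Directed cycles with two arcs have length $2\nu$, and all other directed cycles have nonnegative length by the assumption.
Hence, we can define $p(v)$ as the minimum length of a directed walk ending in $v$.
For every arc $(u,v)$ we have $p(v)\le p(u)+\nu-d(u,v)$.
Applying this to both arcs of an edge gives $|d(u,v)+p(v)-p(u)|\le\nu$, and thus $\psi+p$ is a $(\gamma,\nu)$-coloring.
\end{proof}

In a graph of large girth, it is enough to check paths of one fixed length.

\begin{corollary}\label{cor-paths}
Let $G$ be a graph of girth greater than $L\ge1$ with a shift $\gamma$.
If a layout $d$ satisfies $d(P)\le\nu L$ for every path $P$ with $L$ edges, then $G$ has a $(\gamma,\nu)$-coloring.
\end{corollary}
\begin{proof}
A cycle $C$ has $|C|$ subpaths with $L$ edges that follow its direction, and each edge of $C$ lies in $L$ of them.
Summing over these paths gives $Ld(C)\le\nu L|C|$, and Lemma~\ref{lemma-layout} applies.
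\end{proof}

\section{Segments in subcubic graphs}\label{sec-segments}

We need Petersen's theorem, in the form that every cubic graph with at most one bridge has a perfect matching,
and the following result on independent transversals.

\begin{theorem}[Haxell~\cite{haxell}]\label{thm-haxell}
Let $H$ be a graph of maximum degree at most $\Delta$, and let $V(H)$ be partitioned into sets of size at least $2\Delta$.
Then $H$ has an independent set containing one vertex from each part.
\end{theorem}

The use of transversals to break long cycles goes back to Alon~\cite{alon}.
It was applied to circular edge-colorings by Kaiser, Kr\'al', \v{S}krekovski and Zhu~\cite{kksz}.

\begin{lemma}\label{lemma-segments}
Let $D$ be a positive integer, let $\ell=2^{D+5}$, and let $G$ be a $2$-edge-connected subcubic graph of girth greater than $\ell$.
There exist disjoint sets $M,X\subseteq E(G)$ such that
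\begin{itemize}
\item[\textrm{(a)}] $M$ is a matching,
\item[\textrm{(b)}] the distance between any two edges of $X$ is at least $D$, and
\item[\textrm{(c)}] every component of $G-(M\cup X)$ is a path with at most $\ell$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
We can assume that $G$ has an edge.
Take two copies of $G$ and join each vertex of degree two to its twin.
The resulting graph is cubic and has at most one bridge, and thus it has a perfect matching.
Let $M$ be the part of this matching that lies in the first copy.
Then $M$ covers all vertices of degree three, and so the components of $G-M$ are paths and cycles.

Let $b=\ell/4=2^{D+3}$.
Divide each component of $G-M$ with at least $b$ edges into edge-disjoint paths, called blocks,
each with at least $b$ and at most $2b-1$ edges.
Note that this applies to all cycles of $G-M$.
Fewer than $2^{D+2}$ other edges are at distance less than $D$ from any given edge.
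By Theorem~\ref{thm-haxell}, we can select one edge from each block so that the set $X$ of selected edges satisfies (b).
Each component of $G-(M\cup X)$ is a path that either has fewer than $b$ edges or lies in the union of two blocks, and (c) follows.
\end{proof}

We call the components of $G-(M\cup X)$ \emph{segments}.
By (b), the set $X$ is a matching, and a path with $n$ edges contains at most $n/D+1$ edges of $X$.

\section{A random layout}\label{sec-random}

Let $G$, $D$, $\ell$, $M$ and $X$ be as in Lemma~\ref{lemma-segments}, let $\gamma$ be a shift on $G$, and let $K$ be a positive integer.
Fix a direction of each segment.
For a vertex $v$, let $S_v$ be the segment containing $v$, let $v^-$ be the predecessor of $v$ in $S_v$,
and let $v^*$ be the vertex matched to $v$ by $M$ (the vertices $v^-$ and $v^*$ need not exist).

Let $\Gamma$ be the graph whose vertices are the segments, two of them being adjacent if they are joined by an edge of $M$.
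No edge of $M$ has both ends in the same segment, since the girth is greater than $\ell$.
The maximum degree of $\Gamma$ is at most $\ell$, and we fix a proper coloring of $\Gamma$ by colors $1,\ldots,\ell+1$.

For each segment $S$, choose a \emph{time} $\tau(S)\in\{1/K,2/K,\ldots,1\}$ and a \emph{seed} $\xi(S)\in\TT$,
all uniformly at random and independently.
A segment $S$ is \emph{earlier} than a segment $S'$ if $\tau(S)<\tau(S')$, or if $\tau(S)=\tau(S')$ and $S$ has smaller color than $S'$.
A vertex $v$ is \emph{constrained} if $v^*$ exists and $S_{v^*}$ is earlier than $S_v$.
Exactly one end of each edge of $M$ is constrained.

We now define $\psi:V(G)\to\TT$.
We process the segments from the earlier to the later ones, and the vertices of each segment in order.
When we reach a vertex $v$, we set
$$a(v)=\begin{cases}\psi(v^-)+\gamma(v^-,v)&\text{if $v^-$ exists,}\\ \xi(S_v)&\text{otherwise.}\end{cases}$$
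If $v$ is constrained, then let $U(v)$ be the representative of
$$\psi(v^*)+\gamma(v^*,v)-a(v)$$
in $(-1/2,1/2]$; otherwise, let $U(v)=0$.
Finally, let $\psi(v)=a(v)+U(v)/2$.
In words, a constrained vertex is placed halfway between the two positions preferred by $v^-$ and $v^*$.

The layout $d$ is given by $d(v^-,v)=U(v)/2$ for the edges of the segments, and by $d(v,v^*)=U(v)/2$ for the constrained vertices $v$.
For an edge $uv\in X$, we fix its orientation and let $d(u,v)$ be the representative of $\psi(v)-\psi(u)-\gamma(u,v)$ in $(-1/2,1/2]$.
The values for the reversed pairs are given by antisymmetry.
The definitions of $a(v)$ and $U(v)$ show that $d$ is indeed a layout with respect to $\psi$.
Note that $|d|$ can be as large as $1/4$ even outside of $X$, so $\psi$ itself is far from the coloring that we seek.

A sequence of segments, each earlier than the previous one, has at most $K(\ell+1)$ terms.
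Consequently, the values of $\psi$ and $U$ on a segment $S$ depend only on the segments at distance at most $K(\ell+1)$ from $S$ in $\Gamma$.
Setting $R=\ell(K(\ell+1)+1)$, we obtain the following.
\begin{equation}\label{eq-local}
\parbox{0.85\linewidth}{\em For every path $P$, the value $d(P)$ is determined by the times and the seeds of the segments
all of whose vertices are at distance at most $R$ from $P$.}
\end{equation}

We say that a path $P$ is \emph{tame} if the vertices at distance at most $R$ from $P$ induce a tree.
This is the case whenever the girth of $G$ is greater than $2(|P|+R)+1$.

\begin{lemma}\label{lemma-indep}
Let $P$ be a tame path.
Conditioned on the times of all segments, the values $U(v)$ for the constrained vertices $v$ of $P$
are independent and uniformly distributed in $(-1/2,1/2]$.
\end{lemma}
\begin{proof}
Let $\Ss$ be the set of segments at distance at most $K(\ell+1)$ in $\Gamma$ from a segment that intersects $P$,
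and let $M'$ be the set of edges of $M$ with both ends in the segments of $\Ss$.
The values of $U$ on $P$ do not change if we run the procedure using only $\Ss$ and $M'$.
Since $P$ is tame, the multigraph with vertex set $\Ss$ and edge set $M'$ is a forest.

Consider any function $c:\Ss\to\TT$.
Add $c(S)$ to the seed of each $S\in\Ss$, and add $c(S_v)-c(S_u)$ to $\gamma(u,v)$ for each $uv\in M'$.
By induction along the procedure, this adds $c(S_v)$ to $a(v)$ and to $\psi(v)$, and leaves $U(v)$ unchanged.
Moreover, the modified seeds are still independent and uniform.
As $M'$ forms a forest, a suitable $c$ turns the values of $\gamma$ on $M'$ into any prescribed ones.
Therefore, the joint distribution of the values $U(v)$ does not depend on the restriction of $\gamma$ to $M'$.

Hence, we can compute this distribution assuming that the values of $\gamma$ on the edges of $M'$ are themselves
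independent and uniform in $\TT$.
The value $\gamma(v^*,v)$ is first used when the constrained end $v$ of the edge is processed.
It follows that $U(v)$ is uniform and independent of everything computed before.
\end{proof}

For a path $P$ and a vertex $v\in V(P)$, let $c_P(v)\in\{0,1,2\}$ be the number of edges of $P$ among $v^-v$ and $vv^*$,
and let $x(P)=|E(P)\cap X|$.
The edges of $P$ that do not belong to $X$ contribute to $d(P)$ the sum of the terms $\pm c_P(v)U(v)/2$ over the constrained vertices $v$ of $P$,
where the signs do not depend on the seeds.
Each edge of $X$ contributes at most $1/2$.
Let
$$\mu_0=1,\qquad\mu_1=3.34,\qquad\mu_2=33.62.$$
If $U$ is uniform in $(-1/2,1/2]$, then
$$\EE\,e^{\pm6U}=\frac{\sinh 3}{3}=3.3392\ldots<\mu_1\quad\text{and}\quad\EE\,e^{\pm12U}=\frac{\sinh 6}{6}=33.6188\ldots<\mu_2.$$
Thus, Lemma~\ref{lemma-indep} has the following consequence.

\begin{corollary}\label{cor-moment}
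Every tame path $P$ satisfies
$$\EE\bigl[e^{12d(P)}\bigm|\tau\bigr]\le e^{6x(P)}\prod_{\substack{v\in V(P)\\ v\text{ constrained}}}\mu_{c_P(v)}.$$
\end{corollary}

\section{Weights of paths}\label{sec-weights}

Next, we average the bound of Corollary~\ref{cor-moment} over the times.
Let
$$Y=\{\pm1/K,\pm2/K,\ldots,\pm1\}.$$
For $t\in[0,1]$, let $\beta(t)=1+(\mu_1-1)t$, and for $y,y'\in Y$, let
$$\kappa(y,y')=\begin{cases}\mu_1&\text{if $y<y'$ and $|y|\neq|y'|$,}\\ \mu_2&\text{otherwise.}\end{cases}$$

Consider a path $Q$ with no edge in $X$, and let $k$ be the number of its edges in $M$.
Deleting these edges splits $Q$ into paths $Q_0,\ldots,Q_k$, listed in order, which we call the \emph{runs} of $Q$.
Each run is contained in a segment.
Let $j_i=|Q_i|$.
For $1\le i\le k-1$ we have $j_i\ge1$, because $M$ is a matching.
For these $i$, let $\varepsilon_i=1$ if $Q_i$ follows the direction of its segment, and $\varepsilon_i=-1$ otherwise.
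The \emph{weight} of $Q$ is $w(Q)=\mu_1^{j_0}$ if $k=0$, and
$$w(Q)=\mu_2^2\,\mu_1^{j_0+j_k}\;\EE\left[\prod_{i=1}^{k-1}\beta(t_i)^{j_i-1}\prod_{i=1}^{k-2}\kappa(\varepsilon_it_i,\varepsilon_{i+1}t_{i+1})\right]$$
if $k\ge1$, where $t_1,\ldots,t_{k-1}$ are independent and uniform in $\{1/K,\ldots,1\}$.
The weight $w(P)$ of an arbitrary path $P$ is $e^{6x(P)}$ times the product of the weights of the components of $P-X$.

\begin{lemma}\label{lemma-weight}
Let $P$ be a tame path and let $v$ be a vertex of $P$.
Let $P_1$ and $P_2$ be the two (possibly trivial) paths starting in $v$ into which $v$ splits $P$.
Then $\EE\,e^{12d(P)}\le\mu_2\,w(P_1)\,w(P_2)$.
\end{lemma}
\begin{proof}
For $n\in\{1,2\}$, let $\Pi_n$ be the product of $\mu_{c_P(u)}$ over the constrained vertices $u\neq v$ of $P_n$.
By Corollary~\ref{cor-moment},
$$\EE\,e^{12d(P)}\le\mu_2\,e^{6x(P_1)}e^{6x(P_2)}\,\EE[\Pi_1\Pi_2].$$
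Since $P$ is tame, each segment that meets $P$ intersects it in a single subpath.
For the same reason, the edges of $M\setminus E(P)$ incident with $P$ lead to pairwise distinct segments disjoint from $P$.
Hence, after conditioning on $\tau(S_v)$, the contributions of the different components of $P_1-X$ and $P_2-X$ to $\Pi_1\Pi_2$ are independent.
It suffices to show that the conditional expectation of the contribution of each such component $Q$ is at most $w(Q)$.

We use the notation from the definition of $w(Q)$.
If $k=0$, then the contribution is at most $\mu_1^{j_0}$, as each edge of $Q$ is counted in $c_P(u)$ for just one vertex $u$.
Suppose that $k\ge1$.
The vertices of $Q_0$ and $Q_k$ that are not incident with the edges of $M\cap E(Q)$ contribute at most $\mu_1^{j_0+j_k}$.
Every edge of $M\cap E(Q)$ has just one constrained end, and thus the ends of the first and the last of these edges together contribute at most $\mu_2^2$.

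For $1\le i\le k-1$, let $t_i$ be the time of the segment containing $Q_i$.
These segments are distinct and different from $S_v$, so the times $t_i$ are independent and uniform.
Let us condition on them.
Each of the $j_i-1$ internal vertices $u$ of $Q_i$ has $c_P(u)=1$.
It can only be constrained if $u^*$ exists and $\tau(S_{u^*})\le t_i$, which has probability at most $t_i$.
These events are independent for different vertices $u$, and so each such vertex contributes a factor of at most $\beta(t_i)$ to the expectation.

It remains to consider the edge $uu'\in M$ from the last vertex $u$ of $Q_i$ to the first vertex $u'$ of $Q_{i+1}$, where $1\le i\le k-2$.
Let $y=\varepsilon_it_i$ and $y'=\varepsilon_{i+1}t_{i+1}$.
We claim that its constrained end contributes at most $\kappa(y,y')$.
This is clear when $\kappa(y,y')=\mu_2$, so assume that $y<y'$ and $t_i\neq t_{i+1}$.
\begin{itemize}
\item If $t_i<t_{i+1}$, then $u'$ is constrained, and $y<y'$ implies $\varepsilon_{i+1}=1$.
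The path leaves $u'$ through its successor, and thus $c_P(u')=1$.
\item If $t_i>t_{i+1}$, then $u$ is constrained, and $y<y'$ implies $\varepsilon_i=-1$.
The path enters $u$ from its successor, and thus $c_P(u)=1$.
\end{itemize}
In both cases the contribution is $\mu_1$, as claimed.
Taking the expectation over $t_1,\ldots,t_{k-1}$ gives $w(Q)$.
\end{proof}

We now show that the total weight of paths with $n$ edges grows more slowly than $z^{-n}$, where
$$z=0.156.$$
Note that $z\mu_1=0.52104<1$.
For $y\in[-1,1]$, let
$$h(y)=\sum_{j\ge1}z^{j+1}\beta(|y|)^{j-1}=\frac{z^2}{1-z\beta(|y|)}.$$
Apart from the ties $|y|=|y'|$, the function $\kappa$ only distinguishes ascents from descents.
As in the classical enumeration of permutations by descents, this leads to an exponential eigenfunction.

\begin{lemma}\label{lemma-eigen}
If $K$ is sufficiently large, then there exists a function $f:Y\to[1,11]$ such that every $y\in Y$ satisfies
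$$\frac1K\sum_{y'\in Y}\kappa(y,y')h(y')f(y')\le0.995\,f(y).$$
\end{lemma}
\begin{proof}
Let
$$I=\int_{-1}^1h(y)\,dy=\frac{2z}{\mu_1-1}\ln\frac{1-z}{1-z\mu_1}=\frac{2}{15}\ln\frac{0.844}{0.47896}<\frac{2}{15}\cdot0.567,$$
and let $\sigma=\ln(\mu_2/\mu_1)>2.309$.
For $y\in[-1,1]$, define
$$f(y)=\exp\left(\frac{\sigma}{I}\int_{-1}^yh(y')\,dy'\right).$$
This function increases from $f(-1)=1$ to $f(1)=\mu_2/\mu_1<11$, and $hf$ is the derivative of $If/\sigma$.
Therefore,
\begin{align*}
\mu_2\int_{-1}^yhf+\mu_1\int_y^1hf
&=\frac{I}{\sigma}\left(\mu_2\bigl(f(y)-1\bigr)+\mu_1\Bigl(\frac{\mu_2}{\mu_1}-f(y)\Bigr)\right)\\
&=\frac{I(\mu_2-\mu_1)}{\sigma}\,f(y),
\end{align*}
and
$$\frac{I(\mu_2-\mu_1)}{\sigma}<\frac{2}{15}\cdot0.567\cdot\frac{30.28}{2.309}<0.992.$$
Except for the two terms with $|y'|=|y|$, the sum in the statement is a Riemann sum for the integrals above.
The function $hf$ is Lipschitz and does not depend on $K$, so the sum differs from the integrals by $O(1/K)$, uniformly in $y$.
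Since $f\ge1$, the claim follows.
\end{proof}

From now on, $K$ is a fixed integer for which Lemma~\ref{lemma-eigen} holds.

\begin{lemma}\label{lemma-sum}
There exists a constant $B>1$, independent of $G$ and $D$, such that for every vertex $v$ and every integer $n\ge0$,
the sum of the weights of the paths with $n$ edges starting in $v$ is at most $B^{n/D+3}z^{-n}$.
\end{lemma}
\begin{proof}
We first bound the sum of $z^{|Q|}w(Q)$ over all paths $Q$ that start in a given vertex and have no edge in $X$.
Such a path is determined by the lengths and the directions of its runs, and we sum over all possible choices of these.
For the first run, and likewise for the last one, the sum of $(z\mu_1)^j$ over its length $j$ and its direction
is at most $2/(1-z\mu_1)<5$.
In particular, the paths with $k=0$ contribute less than $5$.

Suppose that $k\ge1$.
For $1\le i\le k-1$, group the run $Q_i$ with the edge of $M$ that precedes it.
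Summing over $j_i$ yields the factor $h(\varepsilon_it_i)$.
Summing over $\varepsilon_i$ and averaging over $t_i$ amounts to summing over $y_i=\varepsilon_it_i\in Y$ with the coefficient $1/K$.
Hence, the paths with $k$ edges in $M$ contribute at most $25\mu_2^2\,T_{k-1}$, where $T_0=1$ and
$$T_m=\sum_{y_1,\ldots,y_m\in Y}\;\prod_{i=1}^m\frac{h(y_i)}{K}\prod_{i=1}^{m-1}\kappa(y_i,y_{i+1})$$
for $m\ge1$.
Multiply each term by $f(y_m)\ge1$, and apply Lemma~\ref{lemma-eigen} to the sums over $y_m,y_{m-1},\ldots,y_2$ in turn.
This gives
$$T_m\le0.995^{m-1}\cdot\frac1K\sum_{y\in Y}h(y)f(y)\le22\,h(1)\cdot0.995^{m-1}.$$
Thus, the sum over all $k$ is bounded by an absolute constant $A\ge1$.

Now consider a path $P$ with $n$ edges starting in $v$.
It consists of $x(P)+1$ paths of the kind just considered, joined by edges of $X$.
As $X$ is a matching, each of these paths determines the edge of $X$ that follows it, and hence the start of the next path.
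Recall that $x(P)\le n/D+1$.
Setting $B=e^6A$, we conclude that the sum of $z^nw(P)$ over all such paths $P$ is at most
$$\sum_{x=0}^{\lfloor n/D\rfloor+1}e^{6x}A^{x+1}\le2AB^{n/D+1}\le B^{n/D+3}.\qedhere$$
\end{proof}

\section{Graphs of large girth}\label{sec-girth}

To rule out all bad paths at once, we use the following form of the Lov\'asz Local Lemma.
It is obtained from the general version by assigning to each event twice its probability.

\begin{lemma}[Erd\H{o}s and Lov\'asz~\cite{el}, see also~\cite{mr}]\label{lemma-lll}
Consider finitely many events, each determined by a subset of a family of independent random variables.
Suppose that for each event $E$, the probabilities of the events that share a variable with $E$ (including $E$ itself) sum to at most $1/8$.
Then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-shift}]
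Let $\nu=9/58$, and note that $e^{-12\nu}=e^{-54/29}<0.1554$.
Let $B$ be the constant from Lemma~\ref{lemma-sum}, and choose $D$ so that $B^{1/D}\le1.001$.
Then
\begin{equation}\label{eq-rate}
e^{-12\nu}B^{1/D}z^{-1}<0.998.
\end{equation}
The numbers $K$ and $D$ determine $\ell$ and $R$.
Choose a positive integer $L$ such that
\begin{equation}\label{eq-L}
2^{2R+2}\mu_2B^6(L+1)^2\cdot0.998^L\le1/8,
\end{equation}
and let $g=2(L+R)+2$.

Let $G$ be a subcubic graph of girth at least $g$ with a shift $\gamma$.
Adding a constant to a $(\gamma,\nu)$-coloring gives another one.
Hence, if the components of the graph obtained from $G$ by deleting its bridges have $(\gamma,\nu)$-colorings,
then we can rotate these colorings one by one to satisfy the constraints on the bridges.
We can therefore assume that $G$ is $2$-edge-connected.
Since $g>\ell$, Lemma~\ref{lemma-segments} applies.
Let $d$ be the random layout of Section~\ref{sec-random}.
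By the choice of $g$, every path with $L$ edges is tame.

For each path $P$ with $L$ edges, let $E_P$ be the event that $d(P)>\nu L$.
Suppose that $v\in V(P)$, and let $P_1$ and $P_2$ be as in Lemma~\ref{lemma-weight}.
By Markov's inequality,
$$\Pr[E_P]\le e^{-12\nu L}\,\EE\,e^{12d(P)}\le e^{-12\nu L}\mu_2\,w(P_1)\,w(P_2).$$
There are $L+1$ possible positions of $v$ in $P$, and $|P_1|+|P_2|=L$.
By Lemma~\ref{lemma-sum} and (\ref{eq-rate}), every vertex $v$ satisfies
\begin{equation}\label{eq-vertex}
\sum_{P:\,v\in V(P)}\Pr[E_P]\le(L+1)\,e^{-12\nu L}\mu_2\,B^{L/D+6}z^{-L}\le\mu_2B^6(L+1)\cdot0.998^L.
\end{equation}

The pairs $(\tau(S),\xi(S))$ for the segments $S$ are independent random variables.
By (\ref{eq-local}), the events $E_P$ and $E_{P'}$ can only share a variable if $P'$ contains a vertex at distance at most $2R$ from $P$.
There are at most $2^{2R+2}(L+1)$ such vertices.
By (\ref{eq-vertex}) and (\ref{eq-L}), the assumption of Lemma~\ref{lemma-lll} holds.
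Consequently, there exists a layout $d$ such that $d(P)\le\nu L$ for every path $P$ with $L$ edges.
By Corollary~\ref{cor-paths}, the graph $G$ has a $(\gamma,\nu)$-coloring.
\end{proof}

\end{document}
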